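\documentclass[aps,pra,twocolumn,showpacs]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Long-wavelength stability of spin-mixing oscillations at either sign of the quadratic Zeeman shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically which spin-mixing oscillations of a uniform spin-1 condensate withstand long-wavelength spatial perturbations. Sound speeds and growth rates are obtained in closed form for every periodic oscillation, at any magnetization $m$ and any nonzero quadratic Zeeman shift $q$. When $q$ and the spin-dependent interaction energy $c$ have opposite signs, every oscillation has exactly one unstable branch. In an antiferromagnetic condensate with $q>0$, the separatrix is exactly the stability boundary up to a sharp value of $|m|$, which tends to $\sqrt3/2$ for weak spin interactions. In a ferromagnetic condensate every oscillation is unstable up to a second sharp value, which tends to $\sqrt{24}/5$. The dependence on the sign of $q/c$ observed in microwave-dressed sodium thus extends beyond the single-mode approximation, but the equivalence between dressed sodium and a ferromagnetic condensate does not. At $m=0$ the two break up through opposite channels.
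\end{abstract}

\pacs{67.85.Fg, 67.85.De, 03.75.Kk, 03.75.Mn}

\maketitle

A spin-1 Bose-Einstein condensate (BEC) prepared away from equilibrium converts pairs of $m_F=0$ atoms into $m_F=\pm1$ atoms and back~\cite{RMP,KU}. In the single-mode approximation (SMA) this motion is integrable, and its character is set by the sign of $R=q/c$, the ratio of the quadratic Zeeman shift to the spin-dependent interaction energy~\cite{Zhang,Lamacraft}. Zhao \emph{et al.}~\cite{Zhao} reached both signs in sodium with a microwave dressing field. They found that the separatrix survives a nonzero magnetization only for $R>0$, and that sodium at $q<0$ reproduces the dynamics expected of a ferromagnetic BEC at $q>0$. The separatrices have since been mapped as excited-state phase boundaries~\cite{Feldmann,Meyer}. Less is known once spatial modes are admitted. At $q=0$, oscillating antiferromagnetic BECs are stable and ferromagnetic ones are unstable~\cite{ZhangPRL}. At $q\neq0$, analytical spectra are available for states with constant populations~\cite{Matuszewski,Makela,Tasgal}. Oscillating states have been treated with rotating-wave and coupled-mode approximations and numerically~\cite{Makela,Pu}, and recent studies of trapped clouds have revealed spin-spatial resonances and chaos~\cite{Jie,Wills,Reyes}.

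In this paper, we solve the long-wavelength stability problem for all periodic spin oscillations of a uniform BEC, with no expansion in $q$, $c$, the magnetization, or the oscillation amplitude. The method is to linearize the Gross-Pitaevskii equation in a rotating frame in which the spin-dependent terms decouple exactly. We obtain the three sound speeds in terms of conserved quantities and the time average $\langle\rho_0\rangle$ of the $m_F=0$ population, which is the observable used in Ref.~\cite{Zhao} to read off the sign of $q$. We then count the unstable branches throughout the phase space. To our knowledge, neither the speeds nor this classification have been obtained before. All results are analytical and belong to linearized mean-field theory. We make no claim of stability at short wavelengths, where other instabilities occur~\cite{Makela,Pu}.

We set $\hbar=1$, remove the linear Zeeman shift by a rotation about $z$, and use Cartesian spin components, $\psi_{\pm1}=(\mp\psi_x+i\psi_y)/\sqrt2$ and $\psi_0=\psi_z$. With $\psi$ normalized to the mean density $n$, the Gross-Pitaevskii equation for atoms of mass $M$ is~\cite{KU}
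\begin{equation}\label{gp}
i\partial_t\psi=\Big[-\frac{\nabla^2}{2M}+Q+g(\psi^\dagger\psi-1)\Big]\psi-\Delta\psi^*.
\end{equation}
Here $Q={\rm diag}(q,q,0)$, $\Delta=c\,\psi^T\psi$, $c=c_2n$, and $g=(c_0+c_2)n$, where $c_0$ and $c_2$ are the usual density and spin couplings. We assume $cq\ne0$ and $g>\max(c,0)$, as holds for repulsive gases such as $^{23}$Na and $^{87}$Rb. Uniform solutions with $\psi^\dagger\psi=1$ conserve the magnetization $m$ and the SMA energy~\cite{Zhang}
\begin{align}\label{E}
E={}&q(1-\rho_0)\nonumber\\
&+c\rho_0\big[1-\rho_0+\sqrt{(1-\rho_0)^2-m^2}\cos\theta\big].
\end{align}
The relative phase $\theta=\theta_{+1}+\theta_{-1}-2\theta_0$ and $\rho_0$ obey $\dot\rho_0=-2\partial_\theta E$ and $\dot\theta=2\partial_{\rho_0}E$. By an oscillation we mean a uniform solution whose $\rho_0(t)$ is nonconstant and has a finite period $T$. Let $R_s$ be the initial value of the square bracket in Eq.~(\ref{E}), so that $E-q=c\rho_0(0)(R_s-R)$. For $R>0$ the separatrix lies at $E=q$, that is, at $R=R_s$. Every oscillation therefore belongs to one of three regions:
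\[
\text{(i) } R<0,\qquad \text{(ii) } 0<R<R_s,\qquad \text{(iii) } R>R_s .
\]

Our first result is the dispersion relation. Define
\begin{align}
P(u)={}&u\big[(u-q)^2+2c(u-q)+c^2m^2\big]\nonumber\\
&+2c(E-q)(u-q),\label{P}\\
W(u)={}&u^2-(q-c)u-cq\langle\rho_0\rangle .\label{W}
\end{align}
The cubic $P$ has real, distinct, nonzero roots $u_1<u_2<u_3$. From them we form
\begin{equation}\label{Dw}
D_j=\frac{2W(u_j)^2}{u_jP'(u_j)},\qquad
w_j=\frac{(q-u_j)W(u_j)}{cP'(u_j)}\ge0 .
\end{equation}
A perturbation of wave number $k$ and kinetic energy $\epsilon=k^2/2M$ then has Floquet exponents $\pm i\Omega$ with
\begin{equation}\label{disp}
\Omega^2=2\epsilon\kappa+o(\epsilon)\qquad(\epsilon\to0),
\end{equation}
where $\kappa$ runs over the three eigenvalues of the matrix
\begin{equation}\label{K}
\mathcal K_{jl}=D_j\delta_{jl}+g\sqrt{w_jw_l}.
\end{equation}
Each negative $\kappa$ gives a branch that grows at the rate $k\sqrt{|\kappa|/M}$ to leading order. We denote the number of such branches by $\nu$ and call the oscillation unstable if $\nu\ge1$. If all three $\kappa$ are positive, the perturbations stay bounded for all sufficiently small $k\neq0$, and we call the oscillation stable.

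Our second result is the classification in Table~\ref{tab}. It involves a single number,
\begin{equation}\label{chi}
\chi=\sum_{j=1}^3\frac{u_j(q-u_j)}{2W(u_j)} .
\end{equation}
With $s=\sqrt{1-m^2}$, this number obeys
\begin{equation}\label{bounds}
\chi<\begin{cases}
-1&\text{in (i)},\\
s^{-1}-2&\text{in (ii)},\\
\max\{0,(s^{-1}-5)/4\}&\text{in (iii)}.
\end{cases}
\end{equation}
Consequently, every oscillation with $R<0$ has exactly one unstable branch. For $c>0$ and
\begin{equation}\label{mA}
|m|\le m_{\rm A}=\sqrt{1-(2-c/g)^{-2}},
\end{equation}
an oscillation is stable if $0<q<cR_s$ and unstable otherwise. For $c<0$ and
\begin{equation}\label{mF}
|m|\le m_{\rm F}=\sqrt{1-(5+4|c|/g)^{-2}},
\end{equation}
every oscillation is unstable. Both thresholds are sharp. For every $m_{\rm A}<|m|<1$, region (ii) contains unstable antiferromagnetic oscillations. For every $m_{\rm F}<|m|<1$, region (iii) contains stable ferromagnetic ones. We now derive these statements.

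\begin{table}[t]
\caption{Number $\nu$ of unstable long-wavelength branches. Entries with $\nu=0$ are stable. On the borderline $\chi=-c/g$, one $\kappa$ vanishes and $\nu$ takes the smaller value; if that value is zero, stability is not decided at this order.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Region & $c>0$ & $c<0$\\
\hline
(i) $R<0$ & 1 & 1\\
(ii) $0<R<R_s$ & 0 if $\chi<-c/g$ & 1 if $\chi>|c|/g$\\
 & 1 if $\chi>-c/g$ & 2 if $\chi<|c|/g$\\
(iii) $R>R_s$ & 1 if $\chi<-c/g$ & 0 if $\chi>|c|/g$\\
 & 2 if $\chi>-c/g$ & 1 if $\chi<|c|/g$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The rotating frame comes from a Lax equation of the type introduced by Manakov and by Moser~\cite{Manakov,Moser}. (The integrability of the SMA itself is known~\cite{Lamacraft}.) For a uniform solution write $\psi\psi^\dagger=N+iS$, with $N$ real symmetric and $S$ real antisymmetric. Since $(N+iS)\psi=\psi$ and $c(N-iS)\psi=\Delta\psi^*$, Eq.~(\ref{gp}) reads $i\dot\psi=(Q-c+2ciS)\psi$. Hence $\dot N=[Q,S]+2c[S,N]$, or
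\begin{equation}\label{lax}
\dot\Lambda=2c[S,\Lambda],\qquad \Lambda=Q-2cN .
\end{equation}
The eigenvalues of the real symmetric matrix $\Lambda$ are thus conserved. To find them, note that $N\geq0$ has unit trace and rank at most two. The spin is $\mathbf F=2\,{\rm Re}\,\psi\times{\rm Im}\,\psi$, with $F^2=1-|\psi^T\psi|^2$ and $E=q(1-\rho_0)+c(F^2-m^2)/2$. Putting $x=u-q$, we have $u-\Lambda=x+2cN+q\hat z\hat z^T$, so that
\begin{align}\label{det}
\det(u-\Lambda)={}&x(x^2+2cx+c^2F^2)\nonumber\\
&+q\big[x^2+2c(1-\rho_0)x+c^2m^2\big].
\end{align}
This equals $P(u)$. The $u_j$ are therefore the eigenvalues of $\Lambda$, and
\begin{gather}
u_1+u_2+u_3=2(q-c),\qquad P(q)=qc^2m^2,\nonumber\\
u_1u_2u_3=2cq(E-q).\label{sym}
\end{gather}

The same numbers fix the population dynamics. Eliminating $\theta$ from Eq.~(\ref{E}) gives
\begin{align*}
\dot\rho_0^2/4={}&c^2\rho_0^2[(1-\rho_0)^2-m^2]\\
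&-[E-q+q\rho_0-c\rho_0(1-\rho_0)]^2 .
\end{align*}
Comparing coefficients with Eq.~(\ref{P}), we find for $v=-2cq\rho_0$
\begin{equation}\label{vdot}
\dot v^2=4(v-u_1u_2)(v-u_1u_3)(v-u_2u_3).
\end{equation}
An oscillation has two simple turning points, so these three products differ. The $u_j$ are then distinct and nonzero. We order the four numbers $0,u_1,u_2,u_3$ as $a_1<a_2<a_3<a_4$ and set
\begin{gather*}
\alpha=a_2-a_1,\quad\beta=a_3-a_2,\quad\gamma=a_4-a_3,\\
L=\alpha+\beta+\gamma,\qquad \ell=(L+\beta)/2 .
\end{gather*}
In this notation the elliptic solution of Ref.~\cite{Zhang} is $v=a_1a_4+a_2a_3+\alpha\gamma\,{\rm sn}^2$, with elliptic parameter
\begin{equation}\label{mu}
\mu=\frac{\alpha\gamma}{(\alpha+\beta)(\beta+\gamma)},\quad
\mu'\equiv1-\mu=\frac{\beta L}{(\alpha+\beta)(\beta+\gamma)}.
\end{equation}
Let $\sigma=\langle{\rm sn}^2\rangle\in(0,1)$ and $\tau=1-\sigma$. Since $2W(u)=2u^2-u\sum_ia_i+\langle v\rangle$, we obtain
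\begin{align}
2W(a_1)&=\alpha(L-\gamma\tau),&2W(a_2)&=-\alpha(\beta+\gamma\tau),\nonumber\\
2W(a_3)&=-\gamma(\beta+\alpha\tau),&2W(a_4)&=\gamma(L-\alpha\tau).\label{Wa}
\end{align}
In particular, no $W(u_j)$ vanishes.

We next add to $\psi$ a small perturbation $\tilde b(t)\cos(\mathbf k\cdot\mathbf r+{\rm const})$. The variation of $\Delta\psi^*$ is $2c(N-iS)\tilde b+\Delta\tilde b^*$, so Eq.~(\ref{gp}) gives
\[
i\partial_t\tilde b=(\epsilon+\Lambda+2ciS)\tilde b-\Delta\tilde b^*+2g\psi\,{\rm Re}(\psi^\dagger\tilde b).
\]
Let the real orthogonal matrix $O(t)$ solve $\dot O=2cSO$ and diagonalize $\Lambda$ at $t=0$. By Eq.~(\ref{lax}) it diagonalizes $\Lambda$ at all times. For $b=O^T\tilde b$ and $\phi=O^T\psi$ we find
\begin{align}
i\dot b_j&=(u_j+\epsilon)b_j-\Delta b_j^*+2g\phi_j{\rm Re}(\phi^\dagger b),\label{b}\\
i\dot\phi_j&=u_j\phi_j+\Delta\phi_j^* .\label{phi}
\end{align}
The second equation uses $(Q-c)\psi=\Lambda\psi+\Delta\psi^*$. Equation~(\ref{b}) is exact at every wavelength, and its three components are coupled only through the density.

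The quantities $r_j=|\phi_j|^2$ and $G_j={\rm Re}(\Delta\phi_j^{*2})$ are both affine functions of $\rho_0$. To see this, vary $c$ in $\Lambda$ at fixed $\psi$. First-order perturbation theory gives $\partial_cu_j=-2r_j$, and hence $r_j=\partial_cP(u_j)/2P'(u_j)$. Equation~(\ref{det}) gives $c\,\partial_cP-2P=2(q-u)[u^2-(q-c)u-cq\rho_0]$. Therefore
\begin{equation}\label{r}
r_j=\frac{(q-u_j)\,[u_j^2-(q-c)u_j-cq\rho_0(t)]}{cP'(u_j)},
\end{equation}
and $\langle r_j\rangle=w_j$. Now let $o_j$ be the $j$th column of $O$. Then $G_j=c\sum_l{\rm Re}(\phi_l^2\phi_j^{*2})=c(2|No_j|^2-r_j)$. We insert $2cNo_j=(Q-u_j)o_j$, $Q^2=qQ$, and $o_j^TQo_j=u_j+2cr_j$ to get
\begin{equation}\label{G}
G_j=\frac{u_j(q-u_j)}{2c}+(q-c-2u_j)r_j .
\end{equation}

Suppose first that no $u_j$ equals $q$, which by Eq.~(\ref{sym}) means $m\neq0$. Then $\phi_j$ is a nontrivial solution of the real-linear equation (\ref{phi}) and never vanishes. We may write $b_j=\phi_j(\eta_j/r_j+i\xi_j)$ with real $\eta_j$ and $\xi_j$. Using $\dot r_j=2\,{\rm Im}(\Delta\phi_j^{*2})$, Eq.~(\ref{b}) becomes
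\begin{align}
\dot\eta_j&=\epsilon r_j\xi_j,\nonumber\\
\dot\xi_j&=\Big(\frac{2G_j}{r_j^2}-\frac{\epsilon}{r_j}\Big)\eta_j-2g\sum_l\eta_l .\label{ham}
\end{align}
This is a linear Hamiltonian system with $T$-periodic coefficients.

The only nontrivial average that we need is $\langle G_j/r_j^2\rangle$. We drop the index and write Eq.~(\ref{G}) as $G=p_0+p_1r$. Since $|\Delta|^2=c^2(1-F^2)={\rm const}-2cq\rho_0$, Eq.~(\ref{r}) gives $|\Delta|^2={\rm const}+\lambda r$ with $\lambda=2cP'(u)/(q-u)$. Thus $\dot r^2=4(|\Delta|^2r^2-G^2)$ is a cubic polynomial in $r$, and differentiating it yields
\[
\frac{d^2}{dt^2}\ln r=2\lambda r+4p_0\frac{G}{r^2}.
\]
The left side has zero average, so
\begin{equation}\label{avg}
-\langle r\rangle\Big\langle\frac{G}{r^2}\Big\rangle=\frac{\lambda\langle r\rangle^2}{2p_0}=\frac{2W(u)^2}{uP'(u)}=D .
\end{equation}

When $m=0$, we can choose the axes so that $\psi_y\equiv0$. Exactly one $u_j$ then equals $q$. It has $o_j=\hat y$ and $\phi_j\equiv0$, so its $b_j$ decouples from the other two, which are treated as above. For this component we use $-i\psi_x$, which also solves Eq.~(\ref{phi}), in place of $\phi_j$ in the definitions of $r,G,\eta,\xi$. This gives Eq.~(\ref{ham}) without the $g$ term, with $r=1-\rho_0>0$, $G=E-(q+c)r$, and $\lambda=2cq$. The first equality in Eq.~(\ref{avg}) now yields
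\begin{equation}\label{Dperp}
D_\perp=cq\,(1-\langle\rho_0\rangle)^2/E .
\end{equation}
Because $W(q)=cq(1-\langle\rho_0\rangle)$ and $P'(q)=2cE\ne0$, this agrees with Eq.~(\ref{Dw}), where the corresponding $w_j$ is zero. The case $m=0$ is therefore covered by the same matrix $\mathcal K$.

The long-wavelength limit follows by averaging, in the spirit of Whitham's modulation theory~\cite{Whitham}. We rescale $\eta_j=\sqrt{\epsilon\langle r_j\rangle}\,X_j$ and $\xi_j=\Pi_j/\sqrt{\langle r_j\rangle}$. The system remains Hamiltonian, and all its coefficients are $O(\sqrt\epsilon)$. By Eq.~(\ref{avg}), its time-averaged Hamiltonian is
\begin{equation}\label{Hbar}
\sqrt\epsilon\,\big[\tfrac12\Pi^T\Pi+X^T\mathcal KX+O(\epsilon)\big].
\end{equation}
The propagator over one period is symplectic and close to the identity, so its principal logarithm is a Hamiltonian matrix. By the Dyson series, the propagator is thus the time-$T$ flow of a constant quadratic Hamiltonian that differs from Eq.~(\ref{Hbar}) by $O(\epsilon)$. Equation~(\ref{disp}) follows from the continuity of eigenvalues. If $\mathcal K$ is positive definite, so is this Hamiltonian for small $\epsilon$. Since the propagator conserves it, all solutions are bounded. This proves the first result.

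To count the negative eigenvalues of $\mathcal K$, we use the mirror map $(c,q,t)\to(-c,-q,-t)$. It preserves $R$ and the orbits in the $(\rho_0,\theta)$ plane, and it expresses the equivalence seen in Ref.~\cite{Zhao}. It reverses the signs of $E$, $u_j$, and $D_j$, while $w_j$ and $\chi$ are unchanged. We may thus locate the roots for $c>0$, where $\Lambda\le Q$. Evaluating $\Lambda$ on a null vector of $N$ gives $u_3\ge\min(q,0)$, and $\Lambda_{zz}=-2c\rho_0$ gives $u_1<0$. These facts and the product of the roots in Eq.~(\ref{sym}) fix the orderings, and with them the signs of $(D_1,D_2,D_3)$:
\begin{equation}\label{order}
\begin{array}{lll}
\text{(i)}&u_1<u_2\le q\le u_3<0,&(-,+,-),\\
\text{(ii)}&u_1<u_2<0<u_3\le q,&(-,+,+),\\
\text{(iii)}&u_1<0<u_2<u_3\le q,&(-,-,+).
\end{array}
\end{equation}
For $c<0$ all signs of the $D_j$ are reversed. The $g$ term in Eq.~(\ref{K}) is positive semidefinite and has rank one, so it removes at most one negative eigenvalue. Moreover,
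\[
\det\mathcal K=D_1D_2D_3\,(1+g\chi/c).
\]
It therefore removes one exactly when $1+g\chi/c\le0$. Together with $\chi<-1$ in region (i) and $g>\max(c,0)$, this gives Table~\ref{tab}. It remains to prove Eq.~(\ref{bounds}) and the sharpness of the thresholds, for which we may keep $c>0$.

We need three inequalities for the elliptic average $\sigma(\mu)$ on $0<\mu<1$:
\begin{equation}\label{ell}
\sigma>\tau,\qquad \tau^2>\mu'\sigma^2,\qquad \tau-\mu'\sigma<\tfrac32\mu\sigma\tau .
\end{equation}
The first holds because $\sigma$ is the mean of $\sin^2\varphi$ with the weight $(1-\mu\sin^2\varphi)^{-1/2}$, which increases with $\sin^2\varphi$. For the second, the values of dn half a period apart have the product $\sqrt{\mu'}$. Hence $1-\mu\sigma=\langle{\rm dn}^2\rangle>\sqrt{\mu'}$, which is equivalent to $\tau>\sqrt{\mu'}\sigma$. The third states that $\Phi=3\mu\sigma^2-(\mu+4)\sigma+2$ is negative. Since $1-\mu\sigma$ is the ratio of the complete elliptic integrals of the second and first kinds, their derivative formulas give
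\[
2\mu(1-\mu)\,d\sigma/d\mu=\mu\sigma^2-2\sigma+1 .
\]
It follows that
\begin{equation}\label{series}
\sigma=\frac12+\frac{\mu}{16}+\frac{\mu^2}{32}+\frac{41\mu^3}{2048}+O(\mu^4),
\end{equation}
so $\Phi=-3\mu^3/512+O(\mu^4)$ is negative for small $\mu$. At a zero of $\Phi$ we would have $\mu=(4\sigma-2)/[\sigma(3\sigma-1)]$, and $\mu<1$ would force $\sigma<2/3$. Substituting this $\mu$ gives
\[
\frac{d\Phi}{d\mu}=-\frac{3\sigma(2\sigma-1)^2}{2(2-3\sigma)}<0 .
\]
This is impossible at the first zero of a function that starts negative, which proves Eq.~(\ref{ell}).

In region (ii) we have $a_3=0$ and $q=a_4+d$ with $d\ge0$. Put $f_1=(\alpha+\beta)/(L-\gamma\tau)$ and $f_2=\beta/(\beta+\gamma\tau)$. Equations~(\ref{chi}) and (\ref{Wa}) give
\begin{equation}\label{chi2}
\chi=-1-\frac{\gamma}{\alpha}(f_1\tau-f_2\sigma)-\frac d\alpha(f_1-f_2)+\frac{d}{L-\alpha\tau}.
\end{equation}
By Eqs.~(\ref{mu}) and (\ref{ell}),
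\[
\frac{\tau}{f_2}-\frac{\sigma}{f_1}=\frac{\beta+\gamma}{\beta}(\tau^2-\mu'\sigma^2)>0 .
\]
Thus $f_1\tau>f_2\sigma$, and $f_1>f_2$ because $\sigma>\tau$. Since also $L-\alpha\tau>\ell$, we get $\chi<-1+d/\ell$. Equation~(\ref{sym}) gives $c=d+\ell$ and
\[
c^2m^2=d(q+\alpha+\beta)(q+\beta)/q\ge d(d+2\ell).
\]
Hence $cs\le\ell$ and $d/\ell\le s^{-1}-1$, which proves the second bound in Eq.~(\ref{bounds}).

In region (iii) we have $a_2=0$, and again $q=a_4+d$ with $d\geq0$. Now
\begin{align}
\chi&=-\frac{L}{L-\gamma\tau}-\frac{\beta}{\beta+\alpha\tau}+Bd<-1+Bd,\label{chi3}\\
B&=\frac{\alpha\,[(\beta+\gamma)\tau-\beta\sigma]}{\gamma(\beta+\gamma+\alpha\sigma)(\beta+\alpha\tau)}-\frac1{L-\gamma\tau}.\label{B}
\end{align}
The last inequality in Eq.~(\ref{ell}) implies
\begin{align}
(\beta+\gamma)\tau-\beta\sigma&=(\beta+\gamma)(\tau-\mu'\sigma)+\frac{\beta\gamma\sigma}{\alpha+\beta}\label{num}\\
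&<\frac{3\gamma\sigma(\beta+\alpha\tau)}{2(\alpha+\beta)} .\nonumber
\end{align}
Using $\alpha\sigma/(\beta+\gamma+\alpha\sigma)<\alpha/L$, we find
\[
B<\frac{\alpha-2\beta}{2L(\alpha+\beta)}<\frac1{2L+3\beta}=\frac1{4\ell+\beta}.
\]
Here Eq.~(\ref{sym}) gives $c=d+\ell-\beta$ and $c^2m^2=d(d+\gamma)(d+L)/q$, so that
\[
c^2s^2=(\ell-\beta)^2+\alpha\beta d/q\le\ell^2 .
\]
Therefore $d\le\ell(s^{-1}-1)+\beta$ and $Bd\le\max\{1,(s^{-1}-1)/4\}$. This proves the third bound.

In region (i) we have $a_4=0$ and $a_2\le q\le a_3$. At fixed $a_i$, Eqs.~(\ref{chi}) and (\ref{Wa}) make $\chi$ an affine function of $q$. At $q=a_3$ it coincides with Eq.~(\ref{chi2}) for $d=0$, and at $q=a_2$ it coincides with Eq.~(\ref{chi3}) for $d=0$. Both values are below $-1$, which completes the proof of Eq.~(\ref{bounds}). Equations~(\ref{mA}) and (\ref{mF}) are the conditions $s^{-1}-2\le-c/g$ and $(s^{-1}-5)/4\le|c|/g$, respectively.

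The thresholds are sharp because the bounds are approached near $q_*=c(1-s)$, where the state $\rho_0=0$ ceases to be the ground state. Fix $0<s<1$. At $E=q$ the roots of $P$ are $0$ and $q-c(1\pm s)$. First take $0<q<q_*$ and let $E\downarrow q$ in region (ii). Then $\gamma\to0$, $f_{1,2}\to1$, $\tau\to1/2$, and $d\to q$. Equation~(\ref{chi2}) gives $\chi\to-1+q/(c-q)$, which tends to $s^{-1}-2$ as $q\uparrow q_*$.

Next take $q$ slightly above $q_*$. The minimum of $E$ now lies below $q$, at $\theta=\pi$, and the orbits around it belong to region (iii). As they shrink onto the minimum, $\gamma\to0$ while $\alpha$ and $\beta$ stay positive. Equation~(\ref{series}) gives $(\tau-\mu'\sigma)/\mu\to3/8$, so by Eqs.~(\ref{B}) and (\ref{num})
\[
B\to\frac{\alpha(3\alpha/8+\beta/2)}{(\alpha+\beta)(\beta+\alpha/2)^2}-\frac1{\alpha+\beta}.
\]
Now let $q\downarrow q_*$. The minimum energy tends to $q$, so $\beta\to0$, $\alpha\to2cs$, $d\to c(1-s)$, and $B\to1/(2\alpha)$. Hence $\chi\to(s^{-1}-5)/4$. The mirror images of these orbits are the stable ferromagnetic oscillations for $|m|>m_{\rm F}$. This completes the proof of the second result.

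We can now return to the observations of Ref.~\cite{Zhao}. The period diverges only when $\beta\to0$. For $R<0$ this requires $u_2=u_3=q$ and hence $m=0$, which accounts for the loss of the separatrix at nonzero magnetization. For $R>0$ the separatrix acquires a second meaning. The sodium scattering lengths quoted in Ref.~\cite{Makela} give $c/g\approx0.03$ and $m_{\rm A}\approx0.86$. At both magnetizations studied in Ref.~\cite{Zhao}, $m=0$ and $0.2$, a large uniform sample is therefore stable precisely between $q=0$ and the divergence of the period at positive $q$. The two oscillations displayed there, at $q/h=+93$~Hz and $-83$~Hz with $c/h=52$~Hz, both lie outside this window. This does not conflict with the absence of domains in that experiment, since a small trapped cloud supports no arbitrarily long waves.

The equivalence of the two species fails once $k\ne0$. At $m=0$ the decoupled branch of Eq.~(\ref{Dperp}) is a magnetization wave, with $\delta m=-2\eta$. The other two branches carry no magnetization at linear order. For $R<0$, the single unstable branch is thus the magnetization wave if $E>0$, and a wave that modulates $\rho_0$ and $\theta$ if $E<0$. The mirror map reverses the sign of $E$. Sodium at $q<0$ and a ferromagnetic BEC at $q>0$ with identical population oscillations therefore always break up through opposite channels at long wavelengths.

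The formulas are especially simple for $\rho_0(0)=1/2$, $\theta(0)=0$, and $m=0$, which is close to the initial state of Ref.~\cite{Zhao}. The roots of $P$ are then $q$, $-c$, and $q-c$. The magnetization branch and, for $g\to\infty$, the other spin branch have
\begin{align}
\kappa_\perp&=\frac{2cq\,(1-\langle\rho_0\rangle)^2}{c+q},\label{kperp}\\
\kappa_\parallel&=\frac{2cq\,\langle\rho_0\rangle(1-\langle\rho_0\rangle)(2c\langle\rho_0\rangle-c+q)}{c^2-q^2}.\label{kpar}
\end{align}
A measurement of $\langle\rho_0\rangle$ thus fixes the growth rates as well as the sign of $q$.

Two limits provide checks. For a general $m$ and $\rho_0\to0$, the nonzero eigenvalues of $\mathcal K$ obey $\kappa^2-g\kappa+c(g-c)s^2=0$. This reproduces the known density and magnetization sound speeds of the two-component state~\cite{Makela}. For $|q|\gg|c|$, Eq.~(\ref{kpar}) gives $\kappa_\parallel\to-c/2$, so sodium is unstable. A rotating-wave treatment in Ref.~\cite{Makela} reported long-wavelength stability in this limit. Our value is, however, the one required by the immiscibility of the $m_F=0$ and $m_F=\pm1$ components of sodium~\cite{Stenger}: when $\cos\theta$ averages out of Eq.~(\ref{E}), the remaining term $c\rho_0(1-\rho_0)$ gives $\kappa=-2c\rho_0(1-\rho_0)$.

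In conclusion, we have derived the long-wavelength Floquet spectrum of every periodic spin-mixing oscillation of a uniform spin-1 BEC at nonzero quadratic Zeeman shift. All oscillations with $q/c<0$ are unstable. Below the sharp magnetizations $m_{\rm A}$ and $m_{\rm F}$, the only stable oscillations are those of an antiferromagnetic BEC with $q$ between zero and the separatrix. At larger magnetizations Table~\ref{tab} gives the exact criterion, and it includes stable ferromagnetic oscillations at $q<0$. The dynamics of an extended condensate thus depends on the signs of $q$ and $c$ separately, and not only on that of their ratio. These predictions could be tested by imaging a microwave-dressed condensate in a long box or ring trap.

\end{document}
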